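\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bm}{\mathbf{m}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[A threshold for self-interlacing]{A Sharp Threshold for Self-Interlacing Colored Multiset Eulerian Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
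Deligeorgaki, Han and Solus proved that a colored multiset Eulerian polynomial is interlaced by its reciprocal when every letter has more colors than copies.
Here the multiplicities and the numbers of colors are arbitrary.
Let $m$ be the size of the multiset and $d$ the degree, and write the mean number of descents as $(d+1)/2-\Delta/(2m)$.
Self-interlacing is shown to force $\Delta>0$, and to hold whenever $\Delta$ exceeds an absolute constant.
For large $m$, every constant above $\pi^2/6$ works and no constant below it does.
This follows from an explicit, asymptotically sharp threshold, which is also the threshold for bi-$\gamma$-positivity.
As an application, with finitely many possible exceptions, MacMahon's multiset Eulerian polynomial is alternatingly increasing if and only if $\Delta>0$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Fix vectors $\bm=(m_1,\ldots,m_n)$ and $\br=(r_1,\ldots,r_n)$ of positive integers, and put $m:=m_1+\cdots+m_n$.
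A \emph{colored multiset permutation} is a word of length $m$ with $m_j$ copies of the letter $j$, each of which carries a color from $\{1,\ldots,r_j\}$.
Colored letters are compared first by color and then by value.
After appending the letter $n+1$ with color $1$, we call a position a \emph{descent} if its letter is larger than the next one.
The \emph{colored multiset Eulerian polynomial} $A=A_{\bm}^{\br}=\sum_iA_ix^i$ counts these words by descents.
Deligeorgaki, Han and Solus \cite[Section~2.1]{DHS} extended MacMahon's identity for the uncolored case $\br=\mathbf 1$ to
\begin{equation}\label{eq:macmahon}
\frac{A_{\bm}^{\br}(x)}{(1-x)^{m+1}}=\sum_{t\geq0}\prod_{j=1}^n\binom{r_jt+m_j}{m_j}x^t,
\end{equation}
and they showed that $A$ has degree $d=m-\ell$, where $\ell:=\max_j\lfloor m_j/r_j\rfloor$.

The polynomial $A$ is \emph{self-interlacing} if it is interlaced by its reciprocal $x^dA(1/x)$.
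Br\"and\'en and Solus \cite{BS} studied this property, which implies bi-$\gamma$-positivity and the alternatingly increasing property, and established it for $r$-colored permutations.
The main theorem of \cite[Section~3.3]{DHS} states that $A$ is self-interlacing if $r_j\geq m_j+1$ for all $j$; that is, if $\ell=0$.
The same paper asks for the strongest distributional properties of $A$ for general parameters \cite[Section~4.1]{DHS}.

Yan \cite{Yan} recently proved that $A$ is always real-rooted, as Simion \cite{Simion} had done for $\br=\mathbf 1$, and obtained self-interlacing for an ascent analogue, again for $\ell=0$.
Br\"and\'en, Ferroni and Jochemko \cite{BFJ} showed that Hadamard products preserve nonnegative interlacing symmetric decompositions.
For the series \eqref{eq:macmahon} their decomposition is the one with respect to $m$, which is nonnegative only if $\ell=0$.
When $\ell\geq1$, the results we know of concern the symmetric case \cite[Section~3.2]{DHS} and special families.
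Bi-$\gamma$-positivity of $A_{\bm}^{\mathbf 1}$ was proved by Lin, Xu and Zhao \cite{LXZ} for $\bm=(k,\ldots,k,1)$, and by Ma, Qi, Yeh and Yeh \cite{MQYY} for multiplicities at most two.
Ding and Zhu \cite[Section~5.3]{DZ} obtained interlacing decompositions for signed multisets with multiplicities at most two.

In this paper, we treat arbitrary $\bm$ and $\br$. With $g_j:=m_j+1-\ell r_j$, the answer is governed by three numbers:
\begin{equation}\label{eq:params}
\sigma:=\sum_{j=1}^n\max(g_j,-m_j),\qquad
\Delta:=\sum_{j=1}^n\frac{m_jg_j}{r_j},\qquad
\kappa:=\frac1{6m^2}\sum_{j=1}^n\frac{m_j(m_j+1)g_j(g_j-1)}{r_j^3}.
\end{equation}
\begin{enumerate}
\item (Theorem~\ref{thm:exact}) If $\sigma\geq0$, then $A$ is self-interlacing. This covers all the families of descent polynomials named above. If $\Delta\leq0$, then $A$ is not even alternatingly increasing.
\item (Theorem~\ref{thm:main}) In the remaining range $\sigma<0<\Delta$, self-interlacing and bi-$\gamma$-positivity both set in at $\Delta=(\pi^2+o(1))\kappa$ as $m\to\infty$, uniformly in all parameters. For large $m$, a single inequality between the middle zeros of $A$ decides self-interlacing exactly.
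\end{enumerate}
It follows that the necessary condition $\Delta>0$ is sufficient up to an absolute additive constant, for all $\bm$ and $\br$ (Corollary~\ref{cor:constant}).

In Section~\ref{sec:zeros}, we describe how the zeros of the numerator of a series like \eqref{eq:macmahon} depend on the linear factors of its coefficients.
In Section~\ref{sec:properties}, we deduce the first result, state the second, and give applications and examples.
Section~\ref{sec:proof} contains the proof of the second result.

\section{Generating functions and their zeros}\label{sec:zeros}

For a multiset $C$ of $N$ real numbers, define polynomials $L_C$ and $h_C$ by
\[
L_C(t)=\prod_{c\in C}(t+c),\qquad \sum_{t\geq0}L_C(t)x^t=\frac{h_C(x)}{(1-x)^{N+1}}.
\]
Then $\deg h_C\leq N$ and $h_C(1)=N!$.
Unions and differences of multisets are taken with multiplicity, and expressions such as $1-C$ are read elementwise.
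The usual reciprocity for rational generating functions and a shift of the index give
\begin{equation}\label{eq:shift}
x^Nh_C(1/x)=h_{1-C}(x),\qquad\text{and}\qquad h_{C-1}=xh_C\quad\text{if }1\in C.
\end{equation}

\begin{definition}
The multiset $C$ is \emph{admissible} if it contains every integer lying strictly between $1/2$ and one of its elements.
Equivalently, $C\subset(\alpha,\beta)$, where $\alpha=\alpha(C)$ is the largest integer $\leq0$ not in $C$ and $\beta=\beta(C)$ is the smallest integer $\geq1$ not in $C$.
\end{definition}

If $C$ is admissible, then $C\cup\{c\}$ is admissible exactly when $c\in[\alpha,\beta]$.
When $h_C$ has only nonpositive zeros, we list their absolute values as $\xi_1(C)\leq\cdots\leq\xi_N(C)$, completing the list with $N-\deg h_C$ copies of $\infty$.
The first assertion of the next lemma comes from the classical inductive argument for real-rootedness; compare \cite{Simion,KV,Yan}.

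\begin{lemma}\label{lem:rolle}
Let $C$ be admissible. Then $h_C$ has a zero of order $-\alpha$ at the origin, $N+1+\alpha-\beta$ simple negative zeros, and no other zeros.
As a function of $c\in[\alpha,\beta]$, each $\xi_i(C\cup\{c\})$ is strictly increasing, identically $0$, or identically $\infty$.
\end{lemma}

\begin{proof}
The first assertion holds for $C=\emptyset$. Assume it for $C$, and let $-\eta_1,\ldots,-\eta_e$ be the negative zeros.
Applying $c+x\frac{d}{dx}$ to the series gives $h_{C\cup\{c\}}(x)=(1-x)h_C(x)(c+\varphi(-x))$, where
\[
\varphi(\xi)=-\alpha+\sum_{j=1}^e\frac{\xi}{\xi-\eta_j}-(N+1)\frac{\xi}{1+\xi}.
\]
The poles $\eta_j$ cut $[0,\infty]$ into $e+1$ intervals. The function $\varphi$ is strictly decreasing on each, with $\varphi(0)=-\alpha$ and $\varphi(\infty)=-\beta$.
For $c\in[\alpha,\beta]$, each interval thus contains one solution of $\varphi=-c$, and this solution increases strictly with $c$.
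There is a solution at $0$ exactly when $c=\alpha$, and at $\infty$ exactly when $c=\beta$.
Together with $-\alpha$ copies of $0$ and $\beta-1$ copies of $\infty$, these solutions account for all $N+1$ numbers $\xi_i(C\cup\{c\})$.
This proves the second assertion for $C$ and the first for $C\cup\{c\}$.
Every admissible multiset is reached in this way, by adding its elements in order of their distance from $1/2$.
\end{proof}

The numbers $\xi_i(C)\in[0,\infty]$ depend continuously on the admissible multiset $C$, since the coefficients of $h_C$ do.
Write $C\leq C'$ if the elements of $C$ can be matched bijectively with weakly larger elements of $C'$.
For multisets in $[0,1]$, the following comparison is contained in a theorem of Br\"and\'en \cite[Theorem~4.6]{Branden}, which is the tool used in \cite{DHS}.

\begin{lemma}\label{lem:monotone}
If $C\leq C'$ are admissible, then $\xi_i(C)\leq\xi_i(C')$ for all $i$.
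If moreover $C\neq C'$, equality can occur only at the values $0$ and $\infty$.
\end{lemma}

\begin{proof}
Let $C\neq C'$. Cancelling common elements gives $C\setminus C'\leq C'\setminus C$, so the largest elements $c$ and $c'$ of these two differences satisfy $c<c'$.
Put $B=C'\setminus\{c'\}$. We claim that $B$ and $B\cup\{c\}$ are admissible.

For $B$, suppose that $c'$ is an integer strictly between $1/2$ and an element of $B$.
If $c'\geq1$, that element is larger than $c'$ and so belongs to $C$. If $c'\leq0$, then $c<c'<1/2$.
In both cases $c'\in C$. As $C'$ has more copies of $c'$ than $C$ does, $c'\in B$.
For $B\cup\{c\}$, let $k$ be an integer strictly between $1/2$ and $c$.
If $k<c$, then $1/2<k<c'$, so $k\in B$. If $k>c$, then $k$ lies in $C$ but not in $C\setminus C'$, so again $k\in B$.

Lemma~\ref{lem:rolle} now compares $B\cup\{c\}$ with $C'$. Since $C\leq B\cup\{c\}$, induction on $|C\setminus C'|$ finishes the proof.
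\end{proof}

By \eqref{eq:macmahon}, $A$ is a positive multiple of $h_Z$ for the multiset
\[
Z:=\{k/r_j:1\leq j\leq n,\ 1\leq k\leq m_j\}.
\]
It lies in $(0,\ell+1)$ and contains $1,\ldots,\ell$, so it is admissible.
Hence $A$ has $d$ simple negative zeros $-\xi_1>\cdots>-\xi_d$, where $\xi_i:=\xi_i(Z)$.
Put $\I_dp=x^dp(1/x)$ and $Z^*:=\ell-Z$. Then \eqref{eq:shift} gives
\begin{equation}\label{eq:reflect}
h_{\ell+1-Z}=\I_dh_Z,\qquad\text{and}\qquad h_{Z^*}=x\,\I_dh_Z\quad\text{if }\ell\geq1,
\end{equation}
and the multisets appearing here are admissible. Note also that $g_j\leq r_j$ for all $j$, and that
\begin{equation}\label{eq:moments}
\sum_{c\in Z}(2c-\ell)=\Delta,\qquad \sum_{c\in Z}(2c-\ell)\,c\,(c-\ell)=3m^2\kappa.
\end{equation}
The second formula follows from the telescoping sum $\sum_{k=1}^u(2k-v)k(k-v)=\frac12u(u+1)(u-v)(u+1-v)$.

\begin{lemma}\label{lem:split}
If $\ell\geq1$, then $Z=S\cup P\cup Q$, where
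\[
S=\ell-S\subset(0,\ell),\qquad \ell\in P\subset[\ell,\ell+1),\qquad Q\subset(0,\ell/2),
\]
$|P|=\sum_{g_j>0}g_j$ and $|Q|=\sum_{g_j<0}\min(m_j,|g_j|)$. In particular, $\sigma=|P|-|Q|$.
For each integer $1\leq k<\ell$, the multiset $S$ contains $k$ and has at least $|P|$ elements in $(k-1,k]$.
\end{lemma}

\begin{proof}
Put $k/r_j$ in $S$ if $1\leq\ell r_j-k\leq m_j$.
If $g_j\geq0$, the indices left over are $\ell r_j\leq k\leq m_j$, and we put these $g_j$ elements in $P$.
If $g_j<0$, they are $k\leq\min(m_j,|g_j|)$. These satisfy $k\leq m_j<\ell r_j-k$, and we put the corresponding elements in $Q$.
Some $g_j$ is positive, by the definition of $\ell$. Each such $j$ contributes $\ell$ to $P$ and all multiples of $1/r_j$ in $(0,\ell)$ to $S$. As $r_j\geq g_j$, the last claim follows.
\end{proof}

\section{Distributional properties}\label{sec:properties}

\subsection{Preliminaries}\label{subsec:prelim}
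Let $p=\sum p_ix^i$ have degree $d$ and positive coefficients. Its \emph{symmetric decomposition} is $p=a+xb$, where
\[
a=\frac{p-x\I_dp}{1-x},\qquad b=\frac{\I_dp-p}{1-x}.
\]
We call $p$ \emph{bi-$\gamma$-positive} if $a$ and $b$ are nonnegative combinations of the polynomials $x^i(1+x)^{d-2i}$ and $x^i(1+x)^{d-1-2i}$, respectively.
We call it \emph{alternatingly increasing} if $p_0\leq p_d\leq p_1\leq p_{d-1}\leq\cdots\leq p_{\lfloor(d+1)/2\rfloor}$.
If $p$ has real zeros $-\xi_1\geq\cdots\geq-\xi_d$, it is \emph{self-interlacing} when $\xi_1\leq1/\xi_d\leq\xi_2\leq\cdots\leq\xi_d\leq1/\xi_1$; that is, when
\begin{align}
\xi_i\,\xi_{d+1-i}&\leq1\qquad(1\leq i\leq d),\label{eq:first}\\
\xi_i\,\xi_{d+2-i}&\geq1\qquad(2\leq i\leq d).\label{eq:second}
\end{align}
The following implications are known (see \cite{BS} and \cite[Section~3.1]{DHS}):
\begin{equation}\label{eq:chain}
\begin{split}
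\text{self-interlacing}&\ \Rightarrow\ a,b\text{ nonnegative and real-rooted}\ \Rightarrow\ \text{bi-$\gamma$-positive}\\
&\ \Rightarrow\ \text{alternatingly increasing}\ \Rightarrow\ a,b\text{ nonnegative}.
\end{split}
\end{equation}
Nonnegativity of the coefficients need not be assumed in the first one.
Indeed, interlacing gives $\I_dp/p=\rho_0+\sum_{j=1}^e\rho_j/(x+\eta_j)$ with $\rho_j>0$ and distinct $\eta_j>0$.
If $e\geq1$, this function decreases between its poles, and $x$ times it increases. Both equal $1$ at $x=1$, and they take the value $1$ at $e-1$ and $e$ negative points, respectively.
Counting the $d-e$ common zeros of $p$ and $\I_dp$, we see that $a$ and $b$ have only negative zeros, and $a(0),b(0)>0$. If $e=0$, then $(a,b)=(p,0)$.

We will also use that a product of symmetric unimodal polynomials with nonnegative coefficients is symmetric and unimodal \cite[Proposition~1]{Stanley}.
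From now on, $(a,b)$ is the symmetric decomposition of $A$.

\subsection{A sufficient condition and a necessary condition}
Half of the inequalities of interest hold without any hypothesis.

\begin{proposition}\label{prop:half}
For all $\bm$ and $\br$, the zeros of $A$ satisfy \eqref{eq:first}, strictly unless $A$ is symmetric. Moreover, $A_i\leq A_{d-i}$ for $i\leq d/2$.
\end{proposition}

\begin{proof}
Since $k/r_j\leq\ell+1-(m_j+1-k)/r_j$, we have $Z\leq\ell+1-Z$. The first claim follows from Lemma~\ref{lem:monotone} and \eqref{eq:reflect}.
For the second, pair $\xi=\xi_i$ with $\xi'=\xi_{d+1-i}$ and write
\[
(x+\xi)(x+\xi')=\big(\xi\xi'+(\xi+\xi')x+\xi\xi'x^2\big)+(1-\xi\xi')x^2.
\]
If $d$ is odd, write the unpaired factor as $\xi(1+x)+(1-\xi)x$.
Since $\xi+\xi'\geq\xi\xi'$, expanding expresses $A$ as a nonnegative combination of symmetric unimodal polynomials with centers at least $d/2$. Each of them satisfies the required inequalities.
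\end{proof}

\begin{theorem}\label{thm:exact}
Let $\bm$ and $\br$ be arbitrary.
\begin{enumerate}
\item If $\sigma\geq0$, then $A$ is self-interlacing, strictly unless it is symmetric.
\item The mean number of descents is $(d+1)/2-\Delta/(2m)$. If $\Delta\leq0$, then $A$ has none of the properties in \eqref{eq:chain}.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) By Proposition~\ref{prop:half}, it suffices to prove \eqref{eq:second} strictly. If $\ell=0$, Lemma~\ref{lem:monotone} and \eqref{eq:shift} give
\[
1/\xi_{d+2-i}=\xi_{i-1}(1-Z)\leq\xi_{i-1}(\{1,\ldots,1\})=\xi_i(\{0,\ldots,0\})<\xi_i.
\]
If $\ell\geq1$, then $|P|\geq|Q|$, so we can give each $q\in Q$ its own partner $p\in P$.
We have $\ell-p\leq q$ and $\ell-q\leq p$, while $\ell-p\leq p$ for the unused elements of $P$.
Hence $Z^*\leq Z$, and $Z^*\neq Z$ because $0\in Z^*$. By \eqref{eq:reflect} and Lemma~\ref{lem:monotone}, $1/\xi_{d+2-i}=\xi_i(Z^*)<\xi_i$.

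(2) The polynomial $L_Z$ is proportional to $\sum_iA_i\binom{t+m-i}{m}$. Comparing the two leading coefficients gives $\sum_{c\in Z}c=m\big(\frac{m+1}2-A'(1)/A(1)\big)$, and the formula for the mean follows from \eqref{eq:moments}.
Therefore
\begin{equation}\label{eq:a1}
a(1)=(d+1)A(1)-2A'(1)=\Delta A(1)/m.
\end{equation}
Since $a(0)=1$, the polynomial $a$ has a negative coefficient when $\Delta\leq0$.
\end{proof}

The condition $\sigma\geq0$ holds if all $g_j\geq0$, and in particular if $\ell=0$.
For $\br=\mathbf 1$ it holds, for instance, when the multiplicities differ by at most one, and when $\bm=(k,\ldots,k,1)$.

\subsection{The threshold}
It remains to consider the range $\sigma<0<\Delta$. We first bound the parameters there.

\begin{lemma}\label{lem:size}
If $\sigma<0<\Delta$, then
\[
1\leq\ell\leq43|P|^2,\qquad \ell^3\leq43m^2,\qquad \Delta\leq m,\qquad 0<6\kappa\leq1+\frac{2\ell+1}m.
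\]
\end{lemma}

\begin{proof}
Some $g_j$ is negative, so $\ell\geq1$ and $\kappa>0$. Put $w_j=m_j|g_j|/r_j$.
If $g_j>0$, then $\ell g_j\leq\ell r_j\leq m_j<(\ell+1)r_j$. Hence $\ell|P|\leq m$ and
\begin{equation}\label{eq:weights}
\Delta+\sum_{g_j<0}w_j=\sum_{g_j>0}w_j\leq\min\big(m,(\ell+1)|P|\big).
\end{equation}
If $g_j<0$, then $m_j+|g_j|=\ell r_j-1$ and $\ell r_j\geq3$. With $e_j=\min(m_j,|g_j|)$, we get
\[
w_j=e_j(\ell r_j-1-e_j)/r_j\geq e_j\max(\ell/3,\ \ell-1-e_j).
\]
Inserting the two bounds in \eqref{eq:weights} gives $|Q|\leq6|P|$ and
\[
\ell\leq\ell(|Q|-|P|)\leq|P|+|Q|+|Q|^2\leq43|P|^2\leq43m^2/\ell^2.
\]
Finally, the $j$-th summand in the definition of $\kappa$ is at most $(\ell+1)w_j$ if $g_j\geq0$, and equals $w_j(w_j+\ell)/r_j$ if $g_j<0$.
By \eqref{eq:weights}, these summands total at most $m^2+(2\ell+1)m$.
\end{proof}

The following is our main result. Its proof is given in Section~\ref{sec:proof}.

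\begin{theorem}\label{thm:main}
For every $\eps>0$ there is an $m_0$, depending only on $\eps$, such that the following hold whenever $m\geq m_0$ and $\sigma<0<\Delta$.
\begin{enumerate}
\item If $\Delta\geq(\pi^2+\eps)\kappa$, then $A$ is self-interlacing.
\item If $\Delta\leq(\pi^2-\eps)\kappa$, then $A$ is not bi-$\gamma$-positive, and hence not self-interlacing.
\item $A$ is self-interlacing if and only if $\xi_{\lfloor d/2\rfloor+1}\,\xi_{\lceil d/2\rceil+1}\geq1$. For even $d$, this is equivalent to $(-1)^{d/2}A(-1)\geq0$.
\item If $\Delta\geq\eps\kappa$, then $A$ is alternatingly increasing.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:constant}
There is an absolute constant $\Delta_0$ such that, for all $\bm$ and $\br$,
\[
\Delta\geq\Delta_0\quad\Longrightarrow\quad A_{\bm}^{\br}\text{ is self-interlacing}\quad\Longrightarrow\quad\Delta>0.
\]
Any fixed number greater than $\pi^2/6$ can replace $\Delta_0$ once $m$ is large enough.
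\end{corollary}

\begin{proof}
By Theorem~\ref{thm:exact}, we may assume $\sigma<0<\Delta$. Lemma~\ref{lem:size} gives $\kappa\leq1/6+O(m^{-1/3})$, so the last claim follows from Theorem~\ref{thm:main}(1).
In particular, $\Delta\geq2$ suffices for all $m$ beyond some $m^*$. Since $m\geq\Delta$, we may take $\Delta_0=m^*+2$.
\end{proof}

When $\Delta$ has bounded denominator, we obtain equivalences.

\begin{corollary}\label{cor:iff}
Fix a positive integer $K$. Each of the following holds for all but finitely many of the pairs $(\bm,\br)$ that it concerns, with $n$ unrestricted.
\begin{enumerate}
\item If all $r_j\leq K$, then $A$ is alternatingly increasing if and only if $\Delta>0$.
\item If all $m_j,r_j\leq K$, then every property in \eqref{eq:chain} is equivalent to $\Delta>0$.
\item If $\br=\mathbf 1$ and $\Delta\neq1$, then every property in \eqref{eq:chain} is equivalent to $\Delta>0$. Here
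\[
\Delta=\sum_jm_j^2-m\big(\max_jm_j-1\big).
\]
\end{enumerate}
\end{corollary}

\begin{proof}
In each case only finitely many pairs have a given $m$, and we may assume $\sigma<0<\Delta$.
In (1), $\Delta\geq1/K!$ and $\kappa$ is bounded, so Theorem~\ref{thm:main}(4) applies.
In (2) we also have $\kappa=O(1/m)$, so Theorem~\ref{thm:main}(1) applies.
In (3), $\Delta$ is an integer, so $\Delta\geq2>\pi^2/6$.
\end{proof}

\begin{example}
The constant $\pi^2/6$ in Corollary~\ref{cor:constant} is optimal. Fix positive integers $J,r$ with $2J/r<\pi^2/6$.
Take $k+J-1$ uncolored letters of multiplicity $k(k+1)$, one uncolored letter of multiplicity $k$, and $J$ letters of multiplicity one with $r$ colors.
For $k\geq2$ we have $\sigma=-1$ and $\Delta=2J/r$, and $\kappa\to1/6$ as $k\to\infty$. By Theorem~\ref{thm:main}(2), $A$ is not bi-$\gamma$-positive for large $k$.
\end{example}

\begin{example}
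Both outcomes occur infinitely often for uncolored multisets with $\Delta=1$.
With $k$ letters of multiplicity $3$ and $3k-1$ of multiplicity $1$, we have $\kappa\to0$, so $A$ is self-interlacing for large $k$. One more letter of multiplicity $1$ makes $\Delta=0$ and destroys every property in \eqref{eq:chain}.
With $k-1$ letters of multiplicity $k^2+k-1$ and one of multiplicity $k$, we have $\sigma=-1$ and $\kappa\to1/6$. For large $k$, the polynomial is then alternatingly increasing but not bi-$\gamma$-positive.
This already happens for $k=2$, where $A=1+10x+10x^2$ and $a=1+x+x^2$.
\end{example}

Our proof gives no numerical value for $m_0$ or $\Delta_0$, and it leaves the following open.

\begin{question}
Can one take $\Delta_0=2$? Does Theorem~\ref{thm:main}(3) hold for every $m$?
\end{question}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

By \eqref{eq:reflect}, the inequalities \eqref{eq:second} say that $\xi_i(Z^*)\leq\xi_i(Z)$. We deform $Z$ into $Z^*$ and follow the zeros.
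Those near $0$ always move in the right direction, and for those near $-1$ we compute the net displacement.

It suffices to prove the theorem for all but finitely many terms of an arbitrary sequence of pairs $(\bm,\br)$ with $\sigma<0<\Delta$ and $m\to\infty$. We fix such a sequence, to which all limits refer, and we pass to subsequences when convenient.
By Lemma~\ref{lem:size}, $\ell=o(m)$, $\Delta\leq m$ and $\kappa=O(1)$.
Let $\cC$ be the family of multisets $C\subset(-1,\ell+1)$ with $S\subset C$ and $m-3\leq|C|\leq m$.

\subsection{A path from $Z$ to $Z^*$}
We use two kinds of continuous motion. In a \emph{lowering move}, some elements outside $S$ decrease linearly.
In a \emph{cubic move} of length $s_0$, we write the multiset as $B\cup\{c_1,c_2,c_3\}$ with $S\subset B$, and replace $\Pi(t)=(t+c_1)(t+c_2)(t+c_3)$ by $\Pi(t)-s$ for $s$ running from $0$ to $s_0$.
If $c_1\leq c_2<c_3$, then $c_1$ and $c_3$ decrease strictly and $c_2$ increases strictly, and all three stay real until $c_2$ meets $c_3$.
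A cubic move preserves $\sum c$ and $\sum c^2$, and lowers $\sum c^3$ by $3s_0$.
Moment-preserving perturbations of this kind are familiar from the theory of Chebyshev systems \cite{KS}.

\begin{lemma}\label{lem:path}
There is a path of admissible multisets in $\cC$ from $Z$ to $Z^*$ that consists of finitely many lowering and cubic moves.
The lowering moves decrease $\sum c$ by $\Delta$ in total, and the cubic moves have total length $m^2\kappa+O(\ell^2\Delta)$.
\end{lemma}

\begin{proof}
Replace each $p\in P$ by $\ell+\rho(p-\ell)$ and each $q\in Q$ by $\rho q$, and let $\rho$ decrease from $1$.
The sum $\sum(2c-\ell)$ is $\Delta>0$ at $\rho=1$ and $\ell\sigma<0$ at $\rho=0$. Stop when it vanishes, and call the result $Z'$.
This is the first move. The last move is its mirror image, from $\ell-Z'$ to $Z^*$. Each decreases $\sum c$ by $\Delta/2$.

It remains to join $Z'$ to $\ell-Z'$. These two multisets have the same $\sum c$ and the same $\sum c^2$.
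Let $p_1\geq\cdots\geq p_k=\ell$ and $q_1\leq\cdots\leq q_{|Q|}$ be the elements of $Z'$ coming from $P$ and $Q$, where $k=|P|<|Q|$. We divide them into three groups and assign destinations:
\[
\text{low: }q_j\searrow\ell-p_j\ (j\leq k),\qquad
\text{middle: }q_j\nearrow\ell-q_j\ (j>k),\qquad
\text{high: }p_j\searrow\ell-q_j\ (j\leq k).
\]
The groups travel within $(-1,q_k]$, $[q_k,\ell-q_k]$ and $[\ell-q_k,\ell+1)$, respectively.
As long as each group has an element that has not arrived, choose one such element from each, taking the largest possible $j$ in the low group and the smallest in the high group.
They satisfy $c_1\leq c_2<c_3$. Perform a cubic move until one of them arrives.
By our choices, an element stays at $\ell$ until none exceeds $\ell$, and an element reaches $0$ before any becomes negative. As $1,\ldots,\ell-1\in S$, the multiset remains admissible.

After finitely many moves a whole group has arrived. Taken together, the outstanding displacements preserve $\sum c$ and $\sum(c-v)^2$ for every real $v$.
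If the middle group has arrived, each of them lowers $\sum c$.
If the low group has arrived, each lowers $\sum(c-v)^2$ for $v=\ell-q_k$.
If the high group has arrived, each raises this sum for $v=q_k$.
So no displacement is outstanding, and we are at $\ell-Z'$.
Three times the total length of the cubic moves is
\[
\sum_{c\in Z'}\big(c^3-(\ell-c)^3\big)=\sum_{c\in Z'}(2c-\ell)\,c\,(c-\ell)=3m^2\kappa+O(\ell^2\Delta),
\]
where we used $\sum_{c\in Z'}(2c-\ell)=0$ and then \eqref{eq:moments}.
\end{proof}

\subsection{An integral representation}
Substitute $x=-e^{-y}$ and define
\[
f_C(y)=\frac{h_C(-e^{-y})}{(1+e^{-y})^{|C|+1}},\qquad
\Phi_C(y)=\int_{-1/2}^{-1/2+\ii\infty}\frac{L_C(t)e^{-yt}}{\sin\pi t}\,dt.
\]
The function $\Phi_C$ is holomorphic for $\Im y<\pi$. For real $y>0$ we have $f_C(y)=\sum_{t\geq0}(-1)^tL_C(t)e^{-yt}$. The residue theorem and analytic continuation give Lindel\"of's representation
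\begin{equation}\label{eq:lindelof}
f_C(y)=\tfrac{\ii}2\big(\Phi_C(y)-\overline{\Phi_C(\bar y)}\big)\qquad(|\Im y|<\pi).
\end{equation}
In particular, $f_C=-\Im\Phi_C$ on the real line. Where $\Phi_C\neq0$, put $T_C=-\Phi_C'/\Phi_C$, so that
\begin{equation}\label{eq:ratio}
\Phi_{C\cup\{c\}}=(T_C+c)\,\Phi_C.
\end{equation}
Throughout, $z:=y-\ii\pi$. We estimate $T_C$ by the saddle point method (see \cite[Chapter~VIII]{FS} for background).

\begin{lemma}\label{lem:saddle}
Let $C\in\cC$, $y$ and $t_*$ vary along the sequence, with $\Im y<\pi$, $\Im t_*\geq1/2$ and $\sum_{c\in C}(t_*+c)^{-1}=z$.
Put $u=t_*+1/2$, $\zeta_c=u/(t_*+c)$ and $W=\sum_{c\in C}|\zeta_c|^2$. Suppose that
\[
W\to\infty,\qquad |u|=O(W),\qquad \max_c|\arg\zeta_c|\to0,\qquad \max_c|\zeta_c|\leq1+o(1).
\]
Then eventually $\Phi_C(y)\neq0$ and $|T_C(y)-t_*|\leq|u|/\sqrt W$.
\end{lemma}

\begin{proof}
Both $z\ii$ and $zu=\sum\zeta_c$ have positive real part, so we may rotate the contour to the ray $t=t_*+su$, $s\geq-1$.
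On this ray, the integrand is a nonzero constant times $G(s)\omega(s)$, where
\[
G(s)=\prod_{c\in C}(1+\zeta_cs)e^{-\zeta_cs},\qquad \omega(s)=\frac1{1-e^{2\pi\ii t}}.
\]
There is an $\eta\in(0,1)$ such that $|(1+w)e^{-w}|\leq\exp(-\eta\min(|w|,|w|^2))$ whenever $w=\zeta s$ with $s\geq-1$, $|\arg\zeta|\leq\eta$ and $|\zeta|\leq1+\eta$.
Indeed, this follows from Taylor's formula near $0$ and is clear near $\infty$. In between, it follows by continuity from $0\leq(1+w)e^{-w}<1$ for real nonzero $w\geq-1$.
Hence eventually $|G(s)|\leq\exp(-\frac\eta2W\min(|s|,s^2))$. Also $G(s/\sqrt W)\to e^{-s^2/2}$ for each fixed $s$.

The ray has distance at least $1/(4|u|)$ from the integers, so $\omega=O(W)$. Thus the range $|s|>1/2$ contributes an amount exponentially small in $W$ to $\int G\omega\,ds$ and to $\int sG\omega\,ds$.
For $|s|\leq1/2$ we have $\Im t\geq1/4$, and so $|\omega-1|\leq1/2$. Writing $\omega=1+(\omega-1)$, dominated convergence gives
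\[
\Big|\int G\omega\,ds\Big|\geq\Big(\frac12-o(1)\Big)\sqrt{\frac{2\pi}W},\qquad
\Big|\int sG\omega\,ds\Big|\leq\frac{1+o(1)}W.
\]
Since $T_C(y)-t_*=u\int sG\omega\,ds\big/\int G\omega\,ds$ and $\sqrt{2\pi}>2$, the lemma follows.
\end{proof}

\begin{lemma}\label{lem:center}
Uniformly for $C\in\cC$ and for $y$ in a compact subset of $\{\Im y<\pi\}$, we have $\Phi_C(y)\neq0$ for large $m$, and $T_C(y)=(1+o(1))\,m/z$.
\end{lemma}

\begin{proof}
Let $C$ and $y$ vary arbitrarily along the sequence. As $\ell=o(m)$, we have $\sum_c(mw+c)^{-1}\to1/w$ locally uniformly on $\Im w>0$.
Rouch\'e's theorem gives a solution $t_*=(1+o(1))m/z$ of $\sum_c(t_*+c)^{-1}=z$. Then $\zeta_c\to1$ uniformly and $W\sim m$, so Lemma~\ref{lem:saddle} applies.
\end{proof}

The quantity $\Phi_C(y)$ is linear in $L_C$. Along the path of Lemma~\ref{lem:path}, therefore, $d\log\Phi_C$ equals $\sum_c(\Phi_{C\setminus\{c\}}/\Phi_C)\,dc$ during a lowering move and $-(\Phi_B/\Phi_C)\,ds$ during a cubic move.
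By \eqref{eq:ratio} and Lemma~\ref{lem:center}, these ratios are $(1+o(1))z/m$ and $(1+o(1))(z/m)^3$.
Continuing the logarithm along the path, we obtain
\begin{equation}\label{eq:key}
\log\Phi_Z(y)-\log\Phi_{Z^*}(y)=\frac1m\big(\Delta z+\kappa z^3+o(\Delta+\kappa)\big),
\end{equation}
locally uniformly in $\Im y<\pi$. In the same way, $\log\Phi_Z(y)-\log\Phi_C(y)=O(1)$ for all $C$ on the path.

\subsection{Zeros near the origin}
During a cubic move, a real zero $y$ of $f_C$ has velocity $f_B(y)/f_C'(y)$. The next lemma gives its sign for $y\geq2$.

\begin{lemma}\label{lem:tail}
The following holds for large $m$. Let $C=B\cup\{c_1,c_2,c_3\}$ be admissible, where $B,C\in\cC$ and $c_1\leq c_2\leq c_3$ are not integers.
If $y\geq2$ and $f_C(y)=0$, then $f_B(y)f_C'(y)>0$.
\end{lemma}

\begin{proof}
Suppose that there are counterexamples along a subsequence. We first note that the conclusion holds if
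\begin{equation}\label{eq:angles}
\Phi_E(y)\neq0\quad\text{and}\quad0<\arg(T_E(y)+c_j)<\pi/3\qquad\text{for all }B\subset E\subset C\text{ and all }j.
\end{equation}
Indeed, $\Phi_C(y)$ is then real and nonzero, and $f_C'(y)=\Phi_C(y)\Im T_C(y)$ has the same sign.
By \eqref{eq:ratio}, $\Phi_C(y)/\Phi_B(y)$ has argument in $(0,\pi)$, so $f_B(y)=-\Im\Phi_B(y)$ has this sign too.

For bounded $y$, Lemma~\ref{lem:center} gives \eqref{eq:angles}, because $\arctan(\pi/2)<\pi/3$. So we may assume $y\to\infty$.
Define $\tau>-\min C\geq-1$ by $\sum_{c\in C}(\tau+c)^{-1}=y$. Then $\tau\leq1+m/y=o(m)$. Put
\[
v=\tau+3,\qquad V=\sum_{c\in B}(v+c)^{-2}.
\]
We claim that $vV\to\infty$. If $v\geq\ell$, then $vV\geq(m-3)/(9v)$.
If $v<\ell$, then $vV\geq(m-3)/(9\ell^2)$. In this case Lemma~\ref{lem:split} also provides at least $|P|v/2$ elements of $B$ in $(0,v]$, so that $vV\geq|P|/8\geq\sqrt\ell/56$ by Lemma~\ref{lem:size}.
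The larger of the last two lower bounds tends to infinity, which proves the claim.

\smallskip
\emph{Case 1: $V\leq6$.} Then $\tau\to\infty$ and $1/V=o(\tau)$. For $B\subset E\subset C$, uniformly on the disk $|t-\tau|\leq4/V$, we have
\[
\sum_{c\in E}\frac1{t+c}=y-V(t-\tau)+o(1).
\]
By Rouch\'e's theorem, this sum equals $z$ at a point $t_*=\tau+(\ii\pi+o(1))/V$, and $\Im t_*\geq1/2$ for large $m$.
Here $\zeta_c=(1+o(1))\tau/(\tau+c)$, $|u|\sim\tau$ and $W\sim\tau^2V$. Lemma~\ref{lem:saddle} gives
\[
|T_E(y)-t_*|\leq(1+o(1))V^{-1/2}\leq(\sqrt6+o(1))/V.
\]
Since $\sqrt6<\pi$, we get $\Im T_E(y)>0$ and $T_E(y)=(1+o(1))\tau$. Hence \eqref{eq:angles} holds.

\smallskip
\emph{Case 2: $V>6$.} We show that one term dominates after summation by parts.
Let $t_0=0$ if $\min C>0$. Otherwise $0\in B$, and we let $t_0=1$. The series for $f_C(y)$ and $f_B(y)$ start at $t_0$, and
\[
p_t=L_C(t)e^{-yt},\qquad q_t=L_B(t)e^{-yt}=p_t/\Pi(t)\qquad(t\geq t_0)
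\]
are positive, where $\Pi(t)=\prod_j(t+c_j)$.
We have $q_{t-1}q_{t+1}/q_t^2=\prod_{c\in B}(1-(t+c)^{-2})$, which is below $1$ for $t>t_0$ and below $e^{-6}$ for $t_0<t\leq v$. The same bounds hold for $p$.
Let $p_k,p_{k+1}$ be the two largest terms of $p$. As $L_C(t)e^{-yt}$ decreases for $t\geq\tau$, we have $k+1\leq v$.

Because $f_C(y)=0$, we may define
\[
R_t:=p_t-p_{t-1}+\cdots\pm p_{t_0}=p_{t+1}-p_{t+2}+\cdots,\qquad R_{t_0-1}:=0.
\]
Then $p_t=R_t+R_{t-1}$. Moreover $0\leq R_t\leq p_t$ for $t\leq k$, and $0\leq R_t\leq p_{t+1}$ for $t\geq k$. It follows that $p_k\leq2p_{k+1}$ and $p_{k+1}\leq2p_k$.
If $k>t_0$, then $\Pi(k+1)\leq8\Pi(k)$, so $q_k\leq16q_{k+1}$. With $\lambda=16e^{-6}<1/25$, log-concavity now gives, for $j\geq1$,
\[
q_{k-j}\leq\lambda^jq_k,\qquad R_{k-j}\leq p_{k-j}\leq\lambda^jp_k,\qquad R_{k+j}\leq2\lambda^jp_k,\qquad R_k\geq(1-\lambda)p_k,
\]
where terms with index below $t_0$ are omitted. Summation by parts yields
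\[
f_C'(y)=\sum_{t\geq t_0}(-1)^tR_t,\qquad f_B(y)=\sum_{t\geq t_0}(-1)^tR_t\delta_t,\qquad \delta_t=\frac1{\Pi(t)}-\frac1{\Pi(t+1)}.
\]
Write $\delta_t=\eta_t/\Pi(t)$. The factor $\eta_t=1-\prod_j(1-(t+1+c_j)^{-1})$ is decreasing and lies between $1/(t+1+c_1)$ and $3/(t+1+c_1)$. In particular $\eta_{k-j}\leq3(j+1)\eta_k$. Thus
\[
R_{k+j}\delta_{k+j}\leq2\lambda^jp_k\delta_k,\qquad R_{k-j}\delta_{k-j}\leq q_{k-j}\eta_{k-j}\leq3(j+1)\lambda^jp_k\delta_k.
\]
Since $\sum_{j\geq1}(3j+5)\lambda^j<1/2<1-\lambda$, the term $t=k$ dominates in both sums. So $f_C'(y)$ and $f_B(y)$ both have sign $(-1)^k$.

Both cases contradict the choice of the subsequence.
\end{proof}

\subsection{Self-interlacing}
We now prove parts (1) and (3). Put $y_i(C)=-\log\xi_i(C)\in[-\infty,\infty]$, and let $y_i=y_i(Z)$ and $y_i^*=y_i(Z^*)$.
By \eqref{eq:reflect}, $y_1^*=\infty$ and $y_i^*=-y_{d+2-i}$ for $2\leq i\leq d+1$.
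Call $i\in\{1,\ldots,d\}$ \emph{bad} if $y_i^*<y_i$. The bad indices are those for which \eqref{eq:second} fails, and they form a set invariant under $i\mapsto d+2-i$.
By Proposition~\ref{prop:half}, $A$ is self-interlacing exactly when there are none.

Suppose that $y_i>2$, and follow $y_i(C)$ along the path. It does not decrease during a lowering move, by Lemma~\ref{lem:monotone}.
During a cubic move, Lemma~\ref{lem:tail} shows that its derivative is positive whenever $2\leq y_i(C)<\infty$, except possibly at the finitely many times when a moving element is an integer.
By continuity, $y_i^*\geq y_i$.
So a bad index satisfies $y_i\leq2$ and $y_{d+2-i}\leq2$. As $y_i+y_{d+2-i}>0$, it satisfies $|y_i|\leq2$.

Choose $\phi_C(y)=\arg\Phi_C(y)$ continuously for $C$ on the path and $y\in[-3,3]$. The zeros of $f_C$ in this interval are the points where $\phi_C\in\pi\mathbb Z$. Lemma~\ref{lem:center} and \eqref{eq:key} give
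\begin{align}
\phi_C'(y)&=-(1+o(1))\frac{\pi m}{y^2+\pi^2},\label{eq:speed}\\
\psi(y):=\phi_{Z^*}(y)-\phi_Z(y)&=\frac\pi m\big(\Delta+\kappa(3y^2-\pi^2)+o(\Delta+\kappa)\big).\label{eq:psi}
\end{align}
Let $|y_i|\leq2$. The value $\phi_C(y_i(C))$ is constant as long as $y_i(C)$ stays in $[-3,3]$. Since $\phi_C-\phi_Z=O(1)$, \eqref{eq:speed} shows that $y_i(C)=y_i+O(1/m)$ along the whole path. Consequently
\begin{equation}\label{eq:displacement}
\phi_{Z^*}(y_i)-\phi_{Z^*}(y_i^*)=\psi(y_i).
\end{equation}
As $\phi_{Z^*}$ is decreasing, an index $i$ is bad if and only if $|y_i|\leq2$ and $\psi(y_i)<0$.
If $\Delta\geq(\pi^2+\eps)\kappa$, then $\psi>0$ on $[-2,2]$ for large $m$, by \eqref{eq:psi}. This proves (1).

Since $\pi^2<10$, part (1) settles the first assertion of (3), and also (4), when $\Delta\geq10\kappa$. Assume from now on that $\Delta\leq10\kappa$.
The error in \eqref{eq:key} is holomorphic in $y$, so Cauchy's estimates give $\psi''=(6\pi+o(1))\kappa/m>0$ on $[-2,2]$.
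Hence the bad indices form an interval. By its symmetry, this interval is empty or contains $\lfloor d/2\rfloor+1$. This is the first assertion of (3).

We also have $\psi\to0$. If $i$ is bad, \eqref{eq:displacement} therefore shows that $f_{Z^*}$ has no zero in $(y_i^*,y_i]$; that is,
\begin{equation}\label{eq:bad}
y_i^*<y_i<y_{i-1}^*.
\end{equation}
Finally, let $d$ be even and $i=d/2+1$. By \eqref{eq:first}, $\xi_{i-1}<1$. If $i$ is not bad, then $\xi_i\geq1$, and $(-1)^{d/2}A(-1)\geq0$; this step also covers $\Delta\geq10\kappa$.
If $i$ is bad, then \eqref{eq:bad} gives $\xi_i<1<\xi_{i+1}$, and $(-1)^{d/2}A(-1)<0$. This completes (3).

\subsection{Bi-$\gamma$-positivity}
To prove (2), we evaluate $a$ on the unit circle. Fix $\theta\in(0,\pi)$ and let $y=\ii(\pi-\theta)$, so that $x=e^{\ii\theta}$ and $z=-\ii\theta$.
Integrating the estimate of Lemma~\ref{lem:center} from $\bar y$ to $y$ gives
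\[
\log\Big|\frac{\Phi_C(y)}{\Phi_C(\bar y)}\Big|=(1+o(1))\,m\log\frac{2\pi-\theta}\theta\to\infty.
\]
By \eqref{eq:lindelof}, $f_C(y)=(\frac\ii2+o(1))\Phi_C(y)$ uniformly on $\cC$.
The derivation of \eqref{eq:key} used only linearity in $L_C$ and the asymptotics of ratios. Hence \eqref{eq:key} also holds with $f$ in place of $\Phi$ at this $y$.

A continuous argument of $h_C(x)$ along the path is $\sum_i\arg(x+\xi_i(C))$, with all terms taken in $[0,\theta]$ and with $\xi_i(C)=\infty$ contributing $0$.
Since $\arg(x+\xi)+\arg(x+1/\xi)=\theta$, the imaginary part of $\log f_Z(y)-\log f_{Z^*}(y)$ is $2\chi$, where
\[
\chi:=\sum_{i=1}^d\arg(x+\xi_i)-\frac{(d+1)\theta}2.
\]
Therefore $\chi=-\frac\theta{2m}(\Delta-\theta^2\kappa+o(\kappa))\to0$. The definition of $a$ gives $e^{-\ii d\theta/2}a(x)=-|A(x)|\sin\chi/\sin(\theta/2)$. We conclude that, for large $m$,
\begin{equation}\label{eq:sign}
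e^{-\ii d\theta/2}a(e^{\ii\theta})\text{ has the sign of }\Delta/\kappa-\theta^2,
\end{equation}
provided that the latter number is bounded away from $0$.

A nonnegative combination of the polynomials $x^j(1+x)^{d-2j}$ becomes a nonnegative combination of the numbers $(2\cos(\theta/2))^{d-2j}$ under this evaluation.
Choosing $\theta$ with $\theta^2>\pi^2-\eps$ in \eqref{eq:sign} thus proves (2).

\subsection{The alternatingly increasing property}
It remains to prove (4). By Proposition~\ref{prop:half}, we need $A_i\geq A_{d+1-i}$ for $1\leq i\leq d/2$. Since $(1-x)a=A-x\I_dA$, it suffices to show that $a$ is nonnegative and unimodal.
We may assume that the bad indices form a nonempty interval $[i_1,i_2]$.

The value $a(-\xi_i)$ is a negative multiple of $h_{Z^*}(-\xi_i)$.
If $i$ is not bad, then $y_{i+1}^*\leq y_i\leq y_i^*$ by \eqref{eq:first}, so $(-1)^{i-1}a(-\xi_i)\geq0$. If $i$ is bad, the sign is reversed, by \eqref{eq:bad}.
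As $a$ is monic of degree $d$, we may add a large number $\xi_{d+1}$ with $(-1)^da(-\xi_{d+1})>0$.
After discarding the indices $i_1$ and $i_2+1$, we are left with $d-1$ points at which $a$ alternates weakly in sign. So $a$ has at least $d-2$ negative zeros, counted with multiplicity.
By \eqref{eq:speed}, the same sign pattern shows that the number of zeros of $a$ in any fixed neighborhood of $-1$ tends to infinity.

If all zeros of $a$ are negative, we are done. Otherwise, as $a$ is symmetric and $a(1)>0$ by \eqref{eq:a1},
\[
a=(1+\gamma x+x^2)\,\tilde a,
\]
where $\gamma<2$ and $\tilde a$ is symmetric with only negative zeros.
Fix $\theta\in(0,\pi)$ with $\theta^2<\eps$. Since $e^{-\ii(d-2)\theta/2}\tilde a(e^{\ii\theta})>0$, \eqref{eq:sign} gives $\gamma>-2\cos\theta$. We may thus assume that $\gamma\to\gamma_0\in(-2,2]$.

For even $N$, the coefficient of $x^{N/2+s}$ in $(1+\gamma_0x+x^2)(1+x)^{N-2}$ is
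\[
\binom N{N/2+s}\cdot\frac{(2+\gamma_0)N^2/4+(2-\gamma_0)s^2-N}{N(N-1)}.
\]
In passing from $s$ to $s+1$, where $0\leq s<N/2$, the first factor is multiplied by at most $1-(2s+1)/N$, and the second by $1+O((2s+1)/N^2)$.
So we can fix $N$ such that these coefficients are positive and decrease strictly away from the middle.
Every symmetric polynomial of degree $N$ close enough to this one is then positive and unimodal.

The $N/2-1$ reciprocal pairs of zeros of $\tilde a$ nearest to $-1$ give a monic symmetric factor of $\tilde a$ that tends to $(1+x)^{N-2}$.
For large $m$, its product with $1+\gamma x+x^2$ is positive and unimodal. The remaining factor of $a$ is symmetric with only negative zeros, so it is positive and unimodal as well.
Hence so is $a$. This proves (4), and completes the proof of Theorem~\ref{thm:main}.\qed

\end{document}
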